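\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }

\title{The sharp noise sensitivity threshold for all eigenvectors\\ of a sparse random matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
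\maketitle

\begin{abstract}
Consider an $N\times N$ random symmetric matrix with on average $d\ge N^{\epsilon}$ non-zero centered entries per row, where $\epsilon>0$ is arbitrary. Let $v_j$ be its $j$-th eigenvector, and let $v_j^{[k]}$ be the $j$-th eigenvector after $k$ randomly chosen entries have been resampled. Put $k_j=N^{5/3}\min(j,N+1-j)^{-2/3}$. We prove that, for every $j$, these two vectors are asymptotically collinear if and only if $k/k_j\to0$, and asymptotically orthogonal if and only if $k/k_j\to\infty$. The case $j=1$ proves, in a sharp form, a conjecture of Bordenave and Lee, who treated $d\ge N^{2/9}$ with polynomial margins in $k$. The same holds for every non-trivial eigenvector of an \ER graph with average degree $d\ge N^\epsilon$.
\end{abstract}

\section{Introduction}

A function of many independent variables is \emph{noise sensitive} if resampling a vanishing fraction of its inputs makes its new value nearly uncorrelated with the old one. The notion is due to Benjamini, Kalai and Schramm \cite{BKS}. Chatterjee \cite{Cha} related it to abnormally small variances, and showed that the top eigenvector of a Gaussian random matrix is an example.

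Bordenave, Lugosi and Zhivotovskiy \cite{BLZ} studied the resampling of $k$ entries of a Wigner matrix. They proved that the top eigenvector decorrelates if $k/N^{5/3}\to\infty$, and that it is stable if $k\le N^{5/3}(\log N)^{-C\log\log N}$. They predicted the threshold $N^{5/3+o(1)}\min(j,N+1-j)^{-2/3}$ for the $j$-th eigenvector. Zhu and Kunisky \cite{ZK} recently proved the sensitivity half of this prediction for dense matrices whose entries have a density, with a loss $(\log N)^{C\log\log N}$ for all but the two extreme eigenvectors. Their results also allow variance profiles and block resampling.

For sparse matrices with $d$ non-zero entries per row, Bordenave and Lee \cite{BL} located the threshold of the top eigenvector at $N^{5/3+o(1)}$ when $d\gtrsim N^{2/9}$. They conjectured that $d\ge N^\epsilon$ suffices. The obstacle is that the spectral edge of a very sparse matrix is itself random, and fluctuates much more than the eigenvalue spacing \cite{HLY,HK,Lee,HY}.

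In this paper we prove that conjecture, extend it to every eigenvector, and determine the threshold up to a constant factor. To our knowledge, the sharp stability statement is new even for the top eigenvector of a Wigner matrix.

\subsection{Definition and main results}

We work with the model of \cite{BL}. We take the entries identically distributed, which is also the setting of the rigidity estimates used there.

\begin{defi}[Sparse random matrices]\label{def:sparse}
Fix $\vartheta>0$ and let $0<q\le\sqrt N$. The symmetric matrix $H$ has i.i.d.\ entries on and above the diagonal, each distributed as $xy/q$. Here $x$ and $y$ are independent, $\E x=0$, $\E x^2=1$, $\E\exp(\vartheta x^2)\le\vartheta^{-1}$, and $y$ is a Bernoulli variable with mean $q^2/N$.
\end{defi}

\begin{defi}[Resampling procedure]
Let $S_k$ be a uniformly chosen set of $k$ of the $n=N(N+1)/2$ positions $(a,b)$, $a\le b$, independent of $H$. The symmetric matrix $H^{[k]}$ is obtained from $H$ by replacing the entries in $S_k$ with independent copies.
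\end{defi}

The parameters $q,j,k$ and the law of $x$ may depend on $N$. As in \cite{BL}, $A\ll B$ means that $N^\epsilon A=O(B)$ for some fixed $\epsilon>0$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants.

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $H$, and let $\vv_1,\dots,\vv_N$ be orthonormal eigenvectors, chosen as measurable functions of $H$. A superscript $[k]$ refers to $H^{[k]}$. Set
\[
\hat\jmath=\min(j,N+1-j),\qquad \Delta_j=N^{-2/3}\hat\jmath^{-1/3},\qquad k_j=N^3\Delta_j^2=N^{5/3}\hat\jmath^{-2/3}.
\]

\begin{thm}[Noise sensitivity]\label{thm:sens}
Assume $q\gg1$ and let $1\le j\le N$. Then
\[
\E\langle\vv_j,\vv_j^{[k]}\rangle^2\to0\quad\text{if and only if}\quad k/k_j\to\infty .
\]
\end{thm}

\begin{thm}[Noise stability]\label{thm:stab}
Assume $q\gg1$ and let $1\le j\le N$. Then
\[
\E\langle\vv_j,\vv_j^{[k]}\rangle^2\to1\quad\text{if and only if}\quad k/k_j\to0 .
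\]
If $k\ll k_j$, then moreover $\E\min_{s\in\{\pm1\}}\sqrt N\|\vv_j-s\vv_j^{[k]}\|_\infty\to0$.
\end{thm}

For $j=1$, these two theorems contain the conjecture of \cite{BL}. The value of $k_j$ can be guessed as in \cite{BLZ}: resampling $k$ entries should move an eigenvalue by about $\sqrt{k/N^3}$, and this reaches the typical spacing $\Delta_j$ at $k=k_j$. To obtain a sharp threshold we need to know that $\Delta_j$ is the exact order of the spacing at the given label $j$. Define
\[
g_j=\frac{\lambda_j-\lambda_{j+1}}{\Delta_j},\qquad
\delta_j=\min_{i\ne j}\frac{|\lambda_i-\lambda_j|}{\Delta_j},\qquad
\Gamma_j=\sum_i\frac{\Delta_j^2}{(\lambda_i-\lambda_j)^2+\Delta_j^2}.
\]

\begin{thm}[Eigenvalue spacings]\label{thm:gap}
Assume $q\gg1$. For every sequence $j=j(N)$, the random variables $1/\delta_j$, $\Gamma_j$ and (if $j<N$) $g_j$ are tight.
\end{thm}

The proofs avoid the random edge by using only quantities that are invariant under a translation of the spectrum. As in \cite{Cha,BLZ,ZK}, we view a spectral projection as the gradient of an eigenvalue. We apply this to a truncation of the gap $g_j$, which is bounded by construction, and then average over consecutive labels. Stability follows from a Poincar\'e inequality for a smoothed projection.

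Theorem \ref{thm:gap} rests on Lemma \ref{lem:ibp}. It says that the Gaussian integration by parts formula for the eigenvalues remains valid, on the scale of the spacing and with no sparse correction, for vector fields whose coordinates sum to zero. Its proof uses iterated cumulant expansions of the kind developed in \cite{HK,Lee,HY,HHW}. The use of loop equations to get a local law without logarithmic losses follows Bourgade, Mody and Pain \cite{BMP}; see also \cite{BH} for microscopic loop equations. Our main external input is the rigidity theorem of Huang and Yau \cite{HY}, which builds on \cite{Lee}.

\begin{remark*}
If $k\asymp k_j$, our theorems show that the mean squared overlap stays away from $0$ and $1$. We do not identify its limit. Nor do we treat $q=N^{o(1)}$, where the necessary edge rigidity appears to be unknown; see the discussion in \cite{HeK}.
\end{remark*}

\subsection{Extension to edge resampling in \ER random graphs}

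Let $A$ be the adjacency matrix, with zero diagonal, of the \ER graph with edge probability $p=q^2/N\le1/2$. We resample its entries as above. Its top eigenvector is close to a constant vector, and we exclude it.

\begin{thm}\label{thm:ER}
Assume $q\gg1$. Theorems \ref{thm:sens}, \ref{thm:stab} and \ref{thm:gap} hold for $A/\sqrt{Np(1-p)}$ and all $2\le j\le N$.
\end{thm}

In \cite{BL}, the threshold $N^{5/3+o(1)}$ was obtained for $j\in\{2,N\}$ and $q\gtrsim N^{1/9}$.

\paragraph{Organization of the paper.}
Section \ref{sec:prelim} collects the tools. Section \ref{sec:high} deduces Theorems \ref{thm:sens} and \ref{thm:stab} from Theorem \ref{thm:gap} and four lemmas. The lemmas on sensitivity and stability are proved in Sections \ref{sec:sens} and \ref{sec:stab}. Section \ref{sec:res} contains the resolvent estimates, level repulsion and the proof of Theorem \ref{thm:gap}. Section \ref{sec:ER} checks that graphs satisfy the hypotheses under which all this is proved.

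\section{Preliminaries}\label{sec:prelim}

We treat both models at once, and write
\[
H=W+f\ee\ee^T,\qquad \ee=N^{-1/2}(1,\dots,1)^T .
\]
In Definition \ref{def:sparse}, $f=0$. For graphs, $H$ is plus or minus the normalized adjacency matrix, up to a multiple of the identity, and $|f|\asymp q$. In both cases the entries $w_e$ of $W$, indexed by the positions $e$, are independent and centered. The off-diagonal ones are i.i.d.\ with variance $1/N$, and the diagonal ones have the same law or vanish. The variables $qw_e$ are uniformly sub-Gaussian, and $\E|w_e|^r\le C_rN^{-1}q^{2-r}$ for $r\ge2$.

If $f\ne0$, one eigenvalue lies within $\|W\|$ of $f$. We call it the \emph{outlier} and give it no label. The others are relabelled $\lambda_1\ge\dots\ge\lambda_{N-1}$, which changes $\Delta_j$ and $k_j$ by bounded factors. Sums over $i$ include the outlier. Since we may replace $H$ by $-H$, it is enough to consider labels at most $2N/3$.

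We assume $q\gg1$ throughout, and $N$ is large. For $e=(a,b)$, we write $\partial_e=\partial_{ab}=\partial/\partial w_e$ and $E^e=\partial_eH$. The matrix $H^{e,w}$ is $H$ with $w_e$ replaced by $w$, and $H^{(e)}$ is $H$ with $w_e$ resampled. We set $P_i=\vv_i\vv_i^T$. The Hilbert--Schmidt norm is $\|\cdot\|_2$.

\subsection{Variance and noise sensitivity}

Let $F(H)$ be square integrable, with real or matrix values. Let $F=\sum_AF_A$ be its Hoeffding decomposition, indexed by sets $A$ of positions. Then
\begin{equation}\label{eq:seminorm}
\|F\|_{(k)}^2:=\E\langle F(H),F(H^{[k]})\rangle=\sum_A\pi_k(|A|)\,\E\|F_A\|_2^2,
\qquad \pi_k(r)=\prod_{i=0}^{r-1}\Big(1-\frac{k}{n-i}\Big)_+ ,
\end{equation}
where $\pi_k(|A|)=\PP(A\cap S_k=\emptyset)$. Thus $\|\cdot\|_{(k)}$ is a seminorm, bounded by the $L^2$ norm, and $\|P_j\|_{(k)}^2=\E\langle\vv_j,\vv_j^{[k]}\rangle^2$. Let $\E_e$ denote the integration over $w_e$ alone. The next lemma is standard; its second part plays the role of \cite[Lemma 3]{BLZ}.

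\begin{lem}\label{lem:ES}
For $F$ as above, $\varphi$ real-valued and $k\ge1$,
\[
\E\|F(H)-F(H^{[k]})\|_2^2\le\frac kn\sum_e\E\|F(H)-F(H^{(e)})\|_2^2,
\qquad
\sum_e\big\|\E_e[w_e\varphi]\big\|_{(k)}^2\le\frac{n}{Nk}\E\varphi^2 .
\]
\end{lem}

\begin{proof}
The first bound follows from $1-\pi_k(r)\le rk/n$. For $e\in A$, the component of $\E_e[w_e\varphi]$ with index $A\setminus\{e\}$ is $\E_e[w_e\varphi_A]$, whose second moment is at most $\E\varphi_A^2/N$. The second bound then follows from $r\pi_k(r-1)\le r(1-k/n)^{r-1}\le n/k$.
\end{proof}

\subsection{Local laws and rigidity}

An event has \emph{overwhelming probability} if its complement has probability $O(N^{-D})$ for every $D$. We write $X\prec Y$ if, for every $\epsilon>0$, we have $|X|\le N^\epsilon Y$ with overwhelming probability. Let $m(z)=N^{-1}\Tr(H-z)^{-1}$, and let $m_{\rm sc}$ be the Stieltjes transform of the semicircle law.

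We use two known results for the model of Definition \ref{def:sparse}. The first is the local law \cite[Theorem 2.8]{EKYY}, in the form stated in \cite[Theorem 2.1]{HY}. Uniformly for $|\Re z|\le4$ and $1/N\le\Im z\le1$,
\begin{equation}\label{eq:LL}
\max_{a,b}\big|(H-z)^{-1}_{ab}-\delta_{ab}m_{\rm sc}(z)\big|\prec q^{-1}+(N\Im z)^{-1/2}.
\end{equation}
The second is rigidity. With overwhelming probability, there is a random symmetric probability density on an interval $[-\mathcal L,\mathcal L]$, comparable to $\sqrt{\mathcal L^2-x^2}$, whose quantiles $\gamma_1>\dots>\gamma_N$ satisfy
\begin{equation}\label{eq:rig}
|\lambda_i-\gamma_i|\prec\Delta_i\quad\text{uniformly in }i,\qquad |\mathcal L-2|\prec q^{-1}.
\end{equation}
In particular $\gamma_i-\gamma_{i+1}\asymp\Delta_i$. If $q^2\le N/10$, this is \cite[Theorem 1.6 and Proposition 2.4]{HY}; their hypothesis that the fourth cumulant is $\gtrsim1/(Nq^2)$ then holds. If $q^2>N/10$, then $H$ is a Wigner matrix and \eqref{eq:rig} is \cite[Theorem 2.2]{EYY}, with the semicircle density.

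The next lemma contains all that we need from these results. Given $\ell\ge1$, a \emph{neighbor} of $H$ is a matrix $H^{e,w}$ with $|w|\le\ell/q$.

\begin{lem}\label{lem:good}
There are a sequence $\ell=N^{o(1)}$ with $\ell\ge\log N$, a constant $c>0$, and an event $\Omega$ of overwhelming probability on which $\|W\|\le3$, $\max_e|w_e|\le\ell/q$, and the following hold.
\begin{enumerate}[(a)]
\item Every unit eigenvector of every neighbor $M$ has sup-norm at most $\ell/\sqrt N$, and $|\lambda_i(M)-\lambda_i(H)|\le4\ell^3/(qN)$ for all $i$.
\item For every neighbor, $\lambda_i-\lambda_{i'}\asymp\sum_{r=i}^{i'-1}\Delta_r$ whenever $i'-i\ge\ell$.
\item $|f\langle\ee,\vv_i\rangle|\le\ell/\sqrt N$ for every label $i$.
\item $|m(z)+1|\le N^{-c}$ if $|z-\lambda_1|\le N^{-1/4}$ and $\Im z\ge N^{-9/10}$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof for $f=0$]
By a net argument and a diagonal argument, there is $\ell_0=N^{o(1)}$, $\ell_0\ge\log N$, such that \eqref{eq:LL} and \eqref{eq:rig} hold everywhere with the factor $\ell_0$, with overwhelming probability. Take $\ell=\ell_0^2$.

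On the line $\Im z=1/N$ the entries of $(H-z)^{-1}$ are $O(\ell_0)$. By the resolvent identity, the same is true for every neighbor $M$, since $\ell\ell_0/q\to0$. A unit eigenvector of $M$ with eigenvalue $\lambda$ satisfies $v(a)^2\le N^{-1}\Im(M-\lambda-\ii/N)^{-1}_{aa}$, which gives the first part of (a). Hence eigenvalues are $2\ell^2/N$-Lipschitz along the segment from $H$ to $M$, which gives the second part.

We have $\Delta_r\ge\Delta_i(1+|r-i|)^{-1/3}$, so the sum in (b) is $\gtrsim\ell^{2/3}(\Delta_i+\Delta_{i'})$. This dominates the errors in \eqref{eq:rig} and in (a), and (b) follows. Part (c) is void. Part (d) follows from \eqref{eq:LL}, \eqref{eq:rig} and $m_{\rm sc}(z)=-1+O(|z-2|^{1/2})$.
\end{proof}

The proof for graphs is in Section \ref{sec:ER}.

\subsection{Smooth functions of the local spectrum}\label{sec:smooth}

Fix a reference label $J\le2N/3$ and put
\[
\Delta=\Delta_J,\quad \psi=\frac1{N\Delta},\quad \beta=N^2\Delta^3=1/\hat J,\quad x_i=\frac{\lambda_i}\Delta,\quad
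G(\zeta)=(H-\Delta\zeta)^{-1},\quad s(\zeta)=\sum_i\frac1{x_i-\zeta}.
\]
Note that $N^{-1/3}\le\psi\le1$ and $\Delta\le\psi^2$.

Let $r=|i-J|\ge\ell$. Lemma \ref{lem:good}(b) gives $|\lambda_i-\lambda_J|\gtrsim r/N$ and $|x_i-x_J|\gtrsim r(1+\beta r)^{-1/3}$. The reverse of the last inequality holds if $J<i\le J+N/6$. Summing over $i$, we get on $\Omega$, for every neighbor and for $\ell^2\le R\le\sqrt N$,
\begin{equation}\label{eq:count}
\Gamma_J\lesssim\ell,\qquad \frac1N\sum_i\frac1{|\lambda_i-\lambda_J|+\Delta}\lesssim\ell,\qquad
\Im s(x_J+\ii R)\asymp1+\sqrt{\beta R}.
\end{equation}

\paragraph{Notation.}
We write $X\preceq Y$ if there is a constant $C$ such that, on $\Omega$, $|X|\le\ell^CY$ at every neighbor of $H$. We write $X=\cO(Y)$ if $X\preceq Y$ and every derivative of $X$ of fixed order in the matrix entries is also $\preceq Y$. These bounds are uniform in all indices, and are read entrywise for matrices. Every smooth function below is bounded, together with each of its derivatives, by a power of $N+\|H\|$. So the complement of $\Omega$ contributes $O(N^{-D})$ to every expectation, and we shall not mention it again.

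A function $\Psi$ of $H$ is \emph{slow} if $\Psi\preceq1$ and $\partial_e\Psi=\cO(\psi)$. Sums and products of slow functions are slow. So are their compositions with smooth functions whose derivatives are bounded by powers of $\ell$. For a symmetric function of the eigenvalues, we write $\nabla_i=\partial/\partial x_i$ and $\|\nabla\Psi\|_1=\sum_i|\nabla_i\Psi|$.

\paragraph{Smoothed eigenvalues.}
Fix a smooth non-decreasing function $\chi$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $J\le i\le J+\ell^C$, and let $r$ be the rank of $\lambda_i$ among all the eigenvalues. For a \emph{resolution} $\rho\in[\ell^{-C},1]$, set
\[
\mathcal N(y)=\sum_{i'}\chi\Big(\frac{x_{i'}-y}\rho\Big),\qquad
\bar x_i=\int_\R\big[\chi(\mathcal N(y)-r+1)-\mathbf 1_{y<0}\big]\,dy .
\]
We have $\chi(\mathcal N(y)-r+1)=1$ for $y\le x_i-\rho$, and it vanishes for $y\ge x_i$. Hence $x_i-\rho\le\bar x_i\le x_i$. Moreover, $\bar x_i$ is a smooth function of $H$, it is non-decreasing in each eigenvalue, and it commutes with translations of the spectrum. Finally $\nabla_{i'}\bar x_i=0$ if $|x_{i'}-x_i|>\rho$.

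A \emph{center} is a variable $\xi=(\bar x_i+\bar x_{i'})/2+t$, with $t$ deterministic and $|t|\le\ell^C$. It satisfies
\begin{equation}\label{eq:center}
\nabla_i\xi\ge0,\qquad\sum_i\nabla_i\xi=1 .
\end{equation}

\paragraph{Local profiles.}
A \emph{local profile} is a random function $Z(x)$ which is a finite linear combination of functions of the two types below. The coefficients are slow symmetric functions of the eigenvalues.
\begin{enumerate}[(I)]
\item $(x-\xi-\ii\eta)^{-1}-(x-\xi'-\ii\eta')^{-1}$, where $\xi,\xi'$ are centers and $|\eta|,|\eta'|\in[\ell^{-C},\ell^C]$.
\item $h(x-\xi)$, where $\xi$ is a center, $h$ is smooth and supported in $[-\ell^C,\ell^C]$, and each derivative of $h$ is bounded by a power of $\ell$.
\end{enumerate}
Let $\zeta_*=\bar x_J+\ii$, with resolution $1$, and abbreviate $G=G(\zeta_*)$. The following lemma is proved in Section \ref{sec:reg}.

\begin{lem}\label{lem:reg}
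Differences of centers are slow. Let $Z$ be a local profile and $T=NZ(H/\Delta)$. Then $G=\cO(1)$, $T=\cO(1)$, and
\begin{gather}
\partial_eG=-GE^eG+\cO(\psi),\qquad \partial_eT=-GE^eT-TE^eG+\cO(\psi),\label{eq:rules}\\
\frac1N\sum_b|G_{ab}|^2\preceq\psi^2,\qquad (H-\Delta\zeta_*)T\preceq\psi .\label{eq:ward}
\end{gather}
The functions $\sum_iZ(x_i)$ and $N^{-1}\sum_aG_{aa}^p$, for fixed $p$, are slow. For $e=(c,d)$ and fixed $r\ge1$,
\begin{equation}\label{eq:Tder}
\partial_e^rT_{ab}\preceq\psi+|G_{ac}|+|G_{ad}|+|G_{bc}|+|G_{bd}| .
\end{equation}
Finally, at $H$ itself, $\|fG\ee\|_\infty+\|fT\ee\|_\infty\preceq1$.
\end{lem}

Two examples will be used several times. Fix a smooth function $\theta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $\eta\in[\ell^{-C},1/2]$ and $\bar x_i$ of resolution $\eta$, put
\begin{equation}\label{eq:Ti}
T^{(i)}=N\theta\big((H/\Delta-\bar x_i)/\eta\big).
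\end{equation}
Then $T^{(i)}=NP_i$ whenever $|x_{i'}-x_i|\ge3\eta$ for all $i'\ne i$. Next, for $1\le K\le\ell^C$, put
\begin{equation}\label{eq:PsiK}
U=\Im s(\bar x_J+\ii),\qquad \Psi_K=1-\chi\big(U/(3K)-1\big).
\end{equation}
Both are slow. We have $U\le3\Gamma_J$, and $\|\nabla U\|_1\le2U$ by \eqref{eq:center}. Hence $\Psi_K=1$ if $\Gamma_J\le K$, $\Psi_K=0$ if $U\ge6K$, and $\|\nabla\Psi_K\|_1\lesssim1$.

We also recall the differential of a map $H\mapsto\sum_iX_iP_i$, where $X_i=Z(x_i)$. In the eigenbasis of $H$, it acts on the off-diagonal entry $(i,i')$, and on the vector of diagonal entries, respectively by
\begin{equation}\label{eq:diff}
\frac1\Delta\,\frac{X_i-X_{i'}}{x_i-x_{i'}}\qquad\text{and}\qquad\frac1\Delta\,(\nabla_{i'}X_i)_{i,i'} .
\end{equation}
The quotient means $Z'(x_i)$ if $x_i=x_{i'}$. The derivative $\nabla_{i'}$ also acts on the centers and coefficients of $Z$.

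\section{High-level proof of the main results}\label{sec:high}

In this section $J=j\le2N/3$. We begin with a level repulsion estimate, proved in Section \ref{sec:rep}.

\begin{lem}\label{lem:rep}
For $1\le K\le\ell^C$ and $\ell^{-C}\le\eta\le1/2$, we have $\PP(\delta_j\le\eta,\ \Gamma_j\le K)\lesssim K^2\eta$.
\end{lem}

Since $\Gamma_j\lesssim\ell$ on $\Omega$, it follows that
\begin{equation}\label{eq:rep}
\PP(\delta_j\le8\ell^{-7})\lesssim\ell^{-5}.
\end{equation}

\subsection{Sensitivity above the threshold}

The next lemma is proved in Section \ref{sec:sens}.

\begin{lem}\label{lem:sens}
Let $j+1\le2N/3$ and $k\ge1$. For every fixed $L\ge1$,
\[
\|P_j-P_{j+1}\|_{(k)}\le L\sqrt{2k_j/k}+\sqrt{2\PP(g_j>L)}+o(1).
\]
\end{lem}

Assume $k/k_j\to\infty$ and, without loss of generality, $j\le N/2+1$. Fix an integer $r$. For $j\le i<j+r$ we have $k_i\asymp k_j$. Lemma \ref{lem:sens} and the tightness of $g_i$ therefore give $\|P_i-P_{i+1}\|_{(k)}\to0$. The matrix $r^{-1}(P_j+\dots+P_{j+r-1})$ has Hilbert--Schmidt norm $r^{-1/2}$. By the triangle inequality,
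\[
\|P_j\|_{(k)}\le r^{-1/2}+\sum_{i=j}^{j+r-2}\|P_i-P_{i+1}\|_{(k)}=r^{-1/2}+o(1).
\]
Since $r$ is arbitrary, the ``if'' part of Theorem \ref{thm:sens} follows.

\subsection{Stability below the threshold}

The next two lemmas are proved in Section \ref{sec:stab}.

\begin{lem}\label{lem:stab}
For fixed $K\ge1$ and $0<\eta\le1/2$,
\[
\E\|P_j-P_j^{[k]}\|_2^2\le C_{K,\eta}\,k/k_j+4\,\PP(\Gamma_j>K\text{ or }\delta_j<3\eta)+o(1).
\]
\end{lem}

\begin{lem}\label{lem:sup}
Let $T=T^{(j)}$ be given by \eqref{eq:Ti} with $\eta=\ell^{-7}$. Then
\[
\max_{a,b}|T_{ab}(H)-T_{ab}(H^{[k]})|\prec\sqrt{k/k_j}+q^{-1}.
\]
\end{lem}

Write $\vv=\vv_j$ and $\vv'=\vv_j^{[k]}$. We have $\|P_j-P_j^{[k]}\|_2^2=2-2\langle\vv,\vv'\rangle^2$. So Lemma \ref{lem:stab} and Theorem \ref{thm:gap} give the ``if'' part of Theorem \ref{thm:stab}.

Now assume $k\ll k_j$. By \eqref{eq:rep} and Lemma \ref{lem:sup}, outside an event of probability $O(\ell^{-5})$ all entries of $P_j-P_j^{[k]}$ are bounded by $N^{-1-c}$, for some $c>0$. In that case
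\[
\|\vv-\langle\vv,\vv'\rangle\vv'\|_\infty=\|(P_j-P_j^{[k]})\vv\|_\infty\le N^{-1/2-c},\qquad 1-|\langle\vv,\vv'\rangle|\le N^{-2c}.
\]
With overwhelming probability, $\sqrt N\|\vv\|_\infty$ and $\sqrt N\|\vv'\|_\infty$ are at most $\ell$. Therefore
\[
\E\min_s\sqrt N\|\vv-s\vv'\|_\infty\lesssim N^{-c}+\ell N^{-2c}+\ell^{-4}\to0 .
\]

\subsection{The critical window}

It remains to prove the two ``only if'' parts. Put $\Phi(k)=\|P_j\|_{(k)}^2$. By \eqref{eq:seminorm}, $\Phi(k)$ is the mean of $\pi_k(|A|)$ under a probability measure on the sets $A$ which does not depend on $k$. In particular $\Phi$ is non-increasing. Recall that $N\le k_j\le N^{5/3}$.

Suppose that $k\ge\tau k_j$ along a subsequence, with $\tau>0$ fixed, and let $k'=\lfloor\tau k_j\rfloor$. The ``if'' part of Theorem \ref{thm:sens} holds for all sequences. So there is an integer $M$ with $\Phi(Mk')\le1/2$ for all large $N$. A union bound gives $1-\pi_{Mk'}\le M(1-\pi_{k'})$. Hence $1-\Phi(k)\ge1-\Phi(k')\ge1/(2M)$, and $\Phi(k)$ does not tend to $1$.

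Suppose that $k\le Mk_j$ along a subsequence. In the same way, there is $\tau>0$ such that $k'=\lfloor\tau k_j\rfloor$ satisfies $\Phi(k')\ge1/2$ for large $N$. Let $r=\lceil2n/k'\rceil$. Since $\pi_{k'}(r)\le e^{-2}<1/4$, the sets with $|A|\le r$ have mass at least $1/4$. So $\Phi(k)\ge\pi_k(r)/4\ge(1-2k/n)^r/4$, which is bounded away from $0$. \qed

\section{Noise sensitivity of the eigenvectors}\label{sec:sens}

We prove Lemma \ref{lem:sens}. Choose a smooth function $\phi:[0,\infty)\to[0,2L]$ with $\phi(g)=g$ for $g\le L$, with $0\le\phi'\le1$, and with $\phi''$ bounded. Set
\[
\varphi=\phi(g_j),\qquad \Xi=\phi'(g_j)(P_j-P_{j+1}),\qquad B_{ab}=\frac{N\Delta}2\,\E_{ab}[w_{ab}\varphi]\quad(a\ne b),\qquad B_{aa}=0 .
\]
Lemma \ref{lem:ES} gives $\|B\|_{(k)}^2\le2L^2k_j/k$. Clearly $\E\|P_j-P_{j+1}-\Xi\|_2^2\le2\PP(g_j>L)$. It is therefore enough to show that $\E\|B-\Xi\|_2^2\to0$.

Let $w^*$ be independent of $H$ and have the zero-bias law of $w_{12}$ \cite{GR}. This means that $N\E[w_{12}h(w_{12})]=\E h'(w^*)$ for all Lipschitz functions $h$. In particular
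\[
\PP(|w^*|>\ell/q)\le N\E\big[w_{12}^2\mathbf 1_{|w_{12}|>\ell/q}\big]=O(N^{-D})\quad\text{for every }D .
\]
The function $\varphi$ is Lipschitz, so for $a\ne b$,
\[
B_{ab}=\E\Big[\frac\Delta2\,\partial_{ab}\varphi(H^{ab,w^*})\,\Big|\,H\Big].
\]
On $\Omega$, Lemma \ref{lem:good}(a) bounds both $\frac\Delta2|\partial_{ab}\varphi|$ and $|\Xi_{ab}|$ by $2\ell^2/N$ at all neighbors. Hence $\|B-\Xi\|_2^2\lesssim\ell^4$ on $\Omega$.

Let $\eta=\ell^{-7}$ and $\mathcal E=\Omega\cap\{\delta_j,\delta_{j+1}\ge8\eta\}$. By \eqref{eq:rep}, $\PP(\mathcal E^c)\lesssim\ell^{-5}$. On $\mathcal E$, by Lemma \ref{lem:good}(a), each of $x_j$ and $x_{j+1}$ stays at distance more than $3\eta$ from the rest of the spectrum at every neighbor. At those matrices,
\[
\frac\Delta2\,\partial_{ab}\varphi=\Xi_{ab},\qquad \Xi=\frac1N\phi'(g_j)\big(T^{(j)}-T^{(j+1)}\big),\qquad\partial_{ab}g_j\preceq\psi\le1 .
\]
Lemma \ref{lem:reg} gives $\partial_{ab}\Xi_{ab}\preceq1/N$. Thus $|B_{ab}-\Xi_{ab}|\preceq1/(qN)$ on $\mathcal E$ for $a\ne b$. Adding the diagonal terms, we obtain
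\[
\E\|B-\Xi\|_2^2\lesssim\ell^Cq^{-2}+\ell^4N^{-1}+\ell^{-1}\to0 . \qquad\qed
\]

\section{Noise stability of the eigenvectors}\label{sec:stab}

\subsection{Proof of Lemma \ref{lem:stab}}

Let $F=\Psi_KT^{(j)}/N$, with the notation \eqref{eq:Ti} and \eqref{eq:PsiK}. Then $F=P_j$ if $\Gamma_j\le K$ and $\delta_j\ge3\eta$. Since $\|P_j-P_j^{[k]}\|_2^2\le2$, it suffices to bound $\E\|F(H)-F(H^{[k]})\|_2^2$.

Write $F=\sum_iX_iP_i$ and $y_i=x_i-\bar x_j$, so that $X_i=\Psi_K\theta(y_i/\eta)$. We have
\[
\Big|\frac{X_i-X_{i'}}{x_i-x_{i'}}\Big|^2\le\frac{C_\eta\mathbf 1_{U\le6K}}{(1+y_i^2)(1+y_{i'}^2)},\qquad
\|\nabla X_i\|_1^2\le\frac{C_\eta\mathbf 1_{U\le6K}}{1+y_i^2}.
\]
The matrices $E^e$ are orthogonal, and $\|E^e\|_2^2\le2$. So \eqref{eq:diff} gives the deterministic bound
\[
\sum_e\|\partial_eF\|_2^2\le C_\eta K^2\Delta^{-2}.
\]
Also $\|\partial_e^2F\|_2\preceq\psi$, by \eqref{eq:Tder} and \eqref{eq:ward}.

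Let $w',w''$ be copies of $w_e$, independent of each other and of $H$. The pair $(H^{e,w'},H^{e,w''})$ has the law of $(H,H^{(e)})$. With overwhelming probability,
\[
\|F(H^{e,w'})-F(H^{e,w''})\|_2\le|w'-w''|\,\big(\|\partial_eF(H)\|_2+\ell^C\psi/q\big).
\]
The two factors on the right are independent. By Lemma \ref{lem:ES} and $N\psi=1/\Delta$,
\[
\E\|F(H)-F(H^{[k]})\|_2^2\le\frac kn\cdot\frac4{N\Delta^2}\big(C_\eta K^2+\ell^Cq^{-2}\big)+o(1)\le C_{K,\eta}\frac k{k_j}+o(1).\qquad\qed
\]

\subsection{Proof of Lemma \ref{lem:sup}}

Fix $a,b$ and put $V_e=\E[(T_{ab}(H)-T_{ab}(H^{(e)}))^2\mid H]$. Given $S_k$ and the entries outside $S_k$, the variables $T_{ab}(H)$ and $T_{ab}(H^{[k]})$ are i.i.d. We apply the moment version of the Efron--Stein inequality \cite[Theorem 2]{BBLM} under this conditioning. For every fixed integer $p\ge1$, it gives
\[
\E|T_{ab}(H)-T_{ab}(H^{[k]})|^{2p}\le C_p\,\E\Big(\sum_{e\in S_k}V_e\Big)^p\le C_p'\,\E\Big(\frac kn\sum_eV_e+\max_eV_e\Big)^p .
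\]
For the last step, note that $S_k$ is independent of $H$, and contains $r$ given positions with probability at most $(k/n)^r$.

We expand $T_{ab}$ at $H$ in the entry $e=(c,d)$, to an order $r$ with $(\ell/q)^r\le\psi$. By \eqref{eq:Tder}, on $\Omega$,
\[
V_e\le\ell^C(w_e^2+N^{-1})\big(\psi^2+|G_{ac}|^2+|G_{ad}|^2+|G_{bc}|^2+|G_{bd}|^2\big).
\]
Thus $\max_eV_e\le\ell^Cq^{-2}$. Since $\sum_dw_{cd}^2\le\|W\|^2\le9$, the bound \eqref{eq:ward} gives $\sum_eV_e\le\ell^CN\psi^2$. Finally $kN\psi^2/n\le2k/k_j$. We conclude by Markov's inequality and a union bound over $a,b$. \qed

\section{Resolvent of sparse random matrices}\label{sec:res}

\subsection{Proof of Lemma \ref{lem:reg}}\label{sec:reg}

\paragraph{Step 1: fixed spectral parameters.}
Let $\zeta_0,\dots,\zeta_p$ be non-real numbers within distance $\ell^C$ of $x_J$. Then
\[
|x_i-\zeta_r|\ge\ell^{-C'}\min(1,|\Im\zeta_r|)(1+|x_i-x_J|).
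\]
The spectral theorem, Lemma \ref{lem:good}(a) and the first two bounds in \eqref{eq:count} give
\begin{equation}\label{eq:prod}
G(\zeta_0)\preceq1,\qquad\Delta^pG(\zeta_0)\cdots G(\zeta_p)\preceq\psi\quad(p\ge1),
\end{equation}
up to a factor polynomial in the $|\Im\zeta_r|^{-1}$. A derivative in a matrix entry cuts such a product into two products, whose values of $p$ add up to the original one. A derivative in $\zeta_r$ inserts a factor $\Delta G(\zeta_r)$. Therefore all derivatives obey the same bounds.

Let $h$ be as in (II) and fix $r$. The Helffer--Sj\"ostrand formula, with an almost analytic extension of high order, gives
\begin{equation}\label{eq:HS}
h(x)=\int\Big(\frac1{x-\omega}-\frac1{x-\ii}\Big)\mu(d\omega),\qquad\int(1+|\Im\omega|^{-1})^{r}\,|\mu|(d\omega)\preceq1 .
\end{equation}
Here $\mu$ is supported in $|\omega|\le\ell^C$. It has total mass zero, which allows the subtraction. By the resolvent identity and \eqref{eq:prod}, we get $h(H/\Delta-y)=\cO(\Delta\psi)=\cO(1/N)$ for fixed $y$ within $\ell^C$ of $x_J$.

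\paragraph{Step 2: centers.}
For such $y$, Step 1 gives
\[
\partial_e\mathcal N(y)=\frac1{\rho\Delta}\Tr\big[E^e\chi'\big((H/\Delta-y)/\rho\big)\big]=\cO(\psi).
\]
The integrand defining $\bar x_i$ is locally constant in $H$ unless $y\in[x_i-\rho,x_i]$. Hence $\partial_e\bar x_i=\cO(\psi)$. Every center is within $\ell^C$ of $x_J$, so differences of centers are slow.

\paragraph{Step 3: random spectral parameters.}
Let $\zeta=\xi+\omega$, where $\xi$ is a center and $\omega$ is deterministic, non-real and bounded by $\ell^C$. Put $D=G(\zeta)-G=(\zeta-\zeta_*)\Delta G(\zeta)G$. By the chain rule and the previous steps, $G(\zeta)=\cO(1)$, $D=\cO(\psi)$, and
\[
\partial_eG(\zeta)=-G(\zeta)E^eG(\zeta)+(\partial_e\xi)\Delta G(\zeta)^2=-G(\zeta)E^eG(\zeta)+\cO(\psi^2).
\]
Subtracting the same formula for $G$, we find
\[
\partial_eD=-GE^eD-DE^eG+\cO(\psi^2),\qquad(H-\Delta\zeta_*)D=\Delta(\zeta-\zeta_*)G(\zeta)\preceq\psi^2 .
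\]
So $T=D/\psi$, which corresponds to $Z(x)=(x-\zeta)^{-1}-(x-\zeta_*)^{-1}$, satisfies $T=\cO(1)$, \eqref{eq:rules} and the second part of \eqref{eq:ward}. The constants are polynomial in $|\Im\omega|^{-1}$. These properties pass to type (I) by linearity and to type (II) by \eqref{eq:HS}. They are preserved under multiplication by a slow function. The first part of \eqref{eq:ward} is \eqref{eq:prod} for $\Delta G\bar G$.

Iterate \eqref{eq:rules}. A derivative of positive order of $T_{ab}$ or $G_{ab}$ is then a sum of terms $\cO(\psi)$, $G_{ac}\cO(1)$ and $G_{bc}\cO(1)$, where $c$ is an index of a differentiated entry. This proves \eqref{eq:Tder}. Taking $a=b$, averaging over $a$ and using \eqref{eq:ward}, we see that $N^{-1}\Tr T$ and $N^{-1}\sum_aG_{aa}^p$ are slow.

For the last claim, expand $G\ee$ and $T\ee$ in the eigenbasis, and note that $|Z(x)|\preceq(1+(x-x_J)^2)^{-1}$. The labelled eigenvalues contribute $\preceq1$, by Lemma \ref{lem:good}(a),(c) and \eqref{eq:count}. The outlier is at distance $\asymp|f|$ from $\lambda_J$, so it contributes $\preceq N^{-1/2}$. \qed

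\subsection{Integration by parts near a given eigenvalue}

\begin{lem}\label{lem:ibp}
Let $Z$ be a local profile and $X_i=Z(x_i)$. Assume that $\sum_iX_i=0$ identically. Then, for some $c>0$,
\begin{equation}\label{eq:ibp}
\E\Big[2\sum_i\nabla_iX_i+\sum_{i\ne i'}\frac{X_i-X_{i'}}{x_i-x_{i'}}-N\Delta^2\sum_ix_iX_i\Big]=O(N^{-c}).
\end{equation}
\end{lem}

For the Gaussian orthogonal ensemble, the left-hand side vanishes exactly.

\begin{proof}
Let $T=NZ(H/\Delta)$, so that $\Tr T=0$. A \emph{monomial} is a product of a slow function, exactly one entry of $T$, and a bounded number of entries of $G$. The indices of these entries are taken from a finite list of variables $a,b,c,\dots$, and the slow function does not depend on them. We write $\av{M}$ for the expectation of the average of $M$ over all values of these variables.

We claim that
\begin{equation}\label{eq:claim}
\av M\preceq\psi\quad\text{for every monomial }M .
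\end{equation}
Suppose that $\av M\preceq\varsigma$ for every monomial, where $\varsigma\ge\psi$. This is true for $\varsigma=1$. We show that it is then true with $\psi+\varsigma/q$ in place of $\varsigma$. Since $q\gg1$, a bounded number of iterations gives \eqref{eq:claim}.

\paragraph{Step 1: cumulant expansion.}
Let $\kappa_r$ be the cumulants of $w_{12}$, so that $\kappa_2=1/N$ and $|\kappa_r|\le C_rN^{-1}q^{2-r}$. For $a\ne b$, Taylor's formula gives the usual expansion
\[
\E[w_{ab}M]=\sum_{r=1}^{r_0}\frac{\kappa_{r+1}}{r!}\,\E[\partial_{ab}^rM]+O(\ell^Cq^{-r_0}).
\]
The remainder is controlled by $M=\cO(1)$, and we take $r_0$ with $q^{r_0}\ge N^2$. For $a=b$ we have $\E[w_{aa}M]\preceq1/N$. By \eqref{eq:rules}, $\partial_{ab}^rM$ is a sum of monomials plus $\cO(\psi)$. Therefore
\begin{equation}\label{eq:cum}
N\av{w_{ab}M}=\av{\partial_{ab}M}+O\big(\ell^C(\varsigma/q+N^{-1})\big).
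\end{equation}

\paragraph{Step 2: reduction to two types.}
If $M$ contains a factor $G_{ab}$ with two different variables, then $\av M\preceq\psi$ by \eqref{eq:ward}. We write $\equiv$ for equality up to such monomials and terms $\cO(\psi)$.

Otherwise all factors $G$ are diagonal. Averaging over a variable that does not occur in the entry of $T$ produces the slow function $N^{-1}\sum_cG_{cc}^p$. So it remains to treat
\[
\Psi\,T_{aa}G_{aa}^p\qquad\text{and}\qquad\Psi\,T_{ab}G_{aa}^pG_{bb}^{p'},
\]
with $\Psi$ slow. By the last claim of Lemma \ref{lem:reg}, replacing $H$ by $W$ in an entry of $HG$ or $HT$ costs $\preceq N^{-1/2}\le\psi$.

\paragraph{Step 3: a diagonal entry of $T$.}
The identity $HG=I+\Delta\zeta_*G$ gives $G_{aa}-G_{bb}=G_{aa}(HG)_{bb}-G_{bb}(HG)_{aa}$. Put $Q=\Psi T_{aa}G_{aa}^p$. By \eqref{eq:cum},
\[
\av{Q(G_{aa}-G_{bb})}=\av{\partial_{bc}(QG_{aa}G_{cb})-\partial_{ac}(QG_{bb}G_{ca})}+O\big(\ell^C(\psi+\varsigma/q)\big).
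\]
By \eqref{eq:rules}, both derivatives are $\equiv-QG_{aa}G_{bb}G_{cc}$, so they cancel. Up to the permitted error, we may thus replace one factor $G_{aa}$ by the slow function $N^{-1}\Tr G$. After $p$ such replacements we reach $\av{\Psi'T_{aa}}$ with $\Psi'$ slow. This vanishes because $\Tr T=0$.

\paragraph{Step 4: an off-diagonal entry of $T$.}
The same identity and \eqref{eq:ward} give
\[
T_{ab}=(HG)_{aa}T_{ab}-G_{aa}(HT)_{ab}+O(\ell^C\psi).
\]
Put $Q=\Psi G_{aa}^pG_{bb}^{p'}$. By \eqref{eq:cum},
\[
\av{QT_{ab}}=\av{\partial_{ac}(QG_{ca}T_{ab})-\partial_{ac}(QG_{aa}T_{cb})}+O\big(\ell^C(\psi+\varsigma/q)\big).
\]
By \eqref{eq:rules}, we have $\partial_{ac}G_{ca}\equiv-G_{aa}G_{cc}$ and $\partial_{ac}T_{cb}\equiv-G_{cc}T_{ab}$. Every other term contains an off-diagonal entry of $G$ or is $\cO(\psi)$. So both derivatives are $\equiv-QG_{aa}G_{cc}T_{ab}$, and they cancel. This proves \eqref{eq:claim}.

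\paragraph{Step 5: conclusion.}
Apply \eqref{eq:cum} with $M=T_{ab}$ and $\varsigma=\psi$. Since $f\ee^TT\ee\preceq\sqrt N$, we get
\[
\frac1N\E\Tr(HT)=\frac2{N^2}\E\sum_{a\le b}\partial_{ab}T_{ab}+O\big(\ell^C(\psi/q+N^{-1/2})\big).
\]
The sum on the right is the trace of the differential of $H\mapsto T$, which we compute from \eqref{eq:diff}. Multiplying by $N\Delta=1/\psi$ gives \eqref{eq:ibp}, with error $O(\ell^C(q^{-1}+N^{-1/6}))$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:rep}}\label{sec:rep}

Take $J=j$ and $\xi=\bar x_j$ with resolution $\eta$. Put $y_i=x_i-\xi$ and
\[
h(y)=\theta(y)\big(\arctan(y/\eta)-\alpha\big),\qquad
\alpha=\frac{\sum_i\theta(y_i)\arctan(y_i/\eta)}{\sum_i\theta(y_i)} .
\]
The denominator is at least $\theta(y_j)=1$. So $\alpha$ is slow and $|\alpha|\le\pi/2$. We have $\sum_ih(y_i)=0$, $|h|\le\pi$ and $h'\ge-C$. Moreover $h'\ge1/(5\eta)$ on $[-2\eta,2\eta]$, and $|h'|\le C$ outside $[-1,1]$.

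We apply Lemma \ref{lem:ibp} to $X_i=\Psi_Kh(y_i)$, and bound each term from below. We may assume $U=\sum_i(1+y_i^2)^{-1}\le6K$, since all terms vanish otherwise. Then $O(K)$ of the $y_i$ lie in $[-3,3]$.

For the first term,
\[
\sum_i\nabla_iX_i=\sum_ih(y_i)\nabla_i\Psi_K+\Psi_K\sum_ih'(y_i)(1-\nabla_i\xi)-\Psi_K\,\mathcal D\alpha,\qquad\mathcal D=\sum_i\theta(y_i)\nabla_i .
\]
The first sum is $O(1)$. The second is at least $-CK$, by \eqref{eq:center}. Since $\nabla_i\xi\ne0$ implies $|y_i|\le2\eta$, we have $\mathcal D\xi=1$ and $\mathcal Dy_i=\theta(y_i)-1$. Applying $\mathcal D$ to $\sum_ih(y_i)=0$ gives
\[
(\mathcal D\alpha)\sum_i\theta(y_i)=\sum_ih'(y_i)(\theta(y_i)-1)=O(K).
\]
Hence $\sum_i\nabla_iX_i\ge-CK$.

For the second term, each pair with $|y_i|,|y_{i'}|\le3$ contributes at least $-C$. If $\delta_j\le\eta$, two of the $y_i$ lie in $[-2\eta,2\eta]$, and this pair contributes at least $\Psi_K/(5\eta)$. If $|y_{i'}|>3$, then $h(y_{i'})=0$ and
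\[
\sum_i\frac{h(y_i)}{y_i-y_{i'}}=\sum_ih(y_i)\Big(\frac1{y_i-y_{i'}}+\frac1{y_{i'}}\Big)=O(K/y_{i'}^2).
\]
The sum of these quantities over $i'$ is $O(K^2)$.

The third term is $N\Delta^2\sum_iy_iX_i=O(K)$. So \eqref{eq:ibp} gives $\eta^{-1}\E[\Psi_K\mathbf 1_{\delta_j\le\eta}]\lesssim K^2$. \qed

\subsection{A local law on the scale of the spacing}

Let $\xi_0=\bar x_J$, with resolution $1$, and let $R=\ell^A$ with $A\ge2$ a constant. Put
\[
\zeta_0=\xi_0+\ii R,\qquad s_0=s(\zeta_0),\qquad u=\Im s_0,\qquad\varkappa_0=u^2-\frac{\beta^2R^2}{4u^2},\qquad\beta'=\beta+\frac1R .
\]
For a center $\xi$ and $\eta>0$, put $\zeta=\xi+\ii\eta$ and
\[
\nu=\Im s(\zeta),\qquad\sigma=s(\zeta)-\Re s_0+\frac{\beta R}{2u},\qquad\varkappa=\varkappa_0+\beta(\xi_0-\xi),\qquad\cP=\sigma^2+\varkappa-\ii\beta\eta .
\]
The equation $\cP=0$ describes a square-root density fitted to the spectrum on the scale $R$. We show that it remains accurate down to the scale of the spacing.

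\begin{lem}\label{lem:local}
For every constant $b\ge1$ there is $A$ such that the following holds. Assume that $|\xi-\xi_0|\le\ell^b$ on $\Omega$, and that $\ell^{-b}\le\eta\le\ell^b$.
\begin{enumerate}[(i)]
\item Let $d$ be deterministic, with $\beta'\eta\le d\le\ell^{2b}$. With probability at least $1-C/(\eta^2d)$,
\begin{equation}\label{eq:nu}
\nu\le2\sqrt{|\varkappa|+d},\qquad2\nu^2\ge|\varkappa-\ii\beta\eta|+\varkappa-\frac{|\varkappa|+d}5 .
\end{equation}
In particular, on this event, $\varkappa\ge d/4$ implies $2\nu^2\ge\varkappa$.
\item If $J=1$, then $\PP(\varkappa_0\le-2K)\le C/\sqrt K$ for every fixed $K\ge4$.
\end{enumerate}
\end{lem}

\begin{proof}
We always have $u\ge1/(2R)$. So, by Lemma \ref{lem:reg}, the variables $u,\varkappa,\sigma,\cP$ are slow.

\paragraph{Step 1: the loop equation.}
Let
\[
Z(x)=\frac1{x-\zeta}-\Re\frac1{x-\zeta_0}-\alpha\Im\frac1{x-\zeta_0},\qquad\alpha=\frac{s(\zeta)-\Re s_0}u .
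\]
This is a local profile, and $Z_i=Z(x_i)$ satisfies $\sum_iZ_i=0$. Including the terms $i=i'$, we have
\[
-\sum_{i,i'}\frac{Z_i-Z_{i'}}{x_i-x_{i'}}=s(\zeta)^2-\Re(s_0^2)-\alpha\Im(s_0^2)=(s(\zeta)-\Re s_0)^2+u^2 .
\]
Next, $N\Delta^2s(\zeta)=\beta m(\Delta\zeta)=-\beta+O(N^{-c})$ on $\Omega$, and likewise at $\zeta_0$. For $J\le\sqrt N$ this is Lemma \ref{lem:good}(d). For $J>\sqrt N$ it follows from $\beta\lesssim N^{-1/2}$ and $m\preceq1$. Hence, decreasing $c$,
\begin{align*}
N\Delta^2\sum_ix_iZ_i&=N\Delta^2\big[(\zeta-\xi_0)s(\zeta)-\Re(\ii Rs_0)-\alpha\Im(\ii Rs_0)\big]\\
&=-\beta(\zeta-\xi_0)+\alpha\beta R+O(N^{-c}).
\end{align*}
Completing the square, we see that the last two displays add up to $\cP+O(N^{-c})$. Let $\Psi$ be a slow symmetric function of the eigenvalues. Lemma \ref{lem:ibp}, applied to $\Psi Z$, gives
\begin{equation}\label{eq:loop}
\E[\Psi\cP]=\E\Big[\Psi\mathcal R+2\sum_iZ_i\nabla_i\Psi\Big]+O(N^{-c}),\qquad\mathcal R=2\sum_i\nabla_iZ_i-\sum_iZ'(x_i).
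\end{equation}

\paragraph{Step 2: error terms.}
We work on $\Omega$. In this step $C_b$ depends on $b$ but not on $A$. We have
\[
\sum_i|x_i-\zeta|^{-2}=\nu/\eta\in[\ell^{-C_b},\ell^{C_b}],\qquad\sum_i|x_i-\zeta_0|^{-2}=u/R,\qquad u\asymp1+\sqrt{\beta R},
\]
by \eqref{eq:count}. The Cauchy--Schwarz inequality gives $|s(\zeta)-s_0|\le2R\sqrt{\nu/\eta}\sqrt{u/R}$. Therefore $|\alpha|\le\ell^{C_b}\sqrt{R/u}$, and
\[
(1+|\alpha|)u/R\le\ell^{C_b}R^{-1/4}.
\]
By \eqref{eq:center}, $\|\nabla s(\zeta)\|_1\le2\nu/\eta$ and $\|\nabla s_0\|_1\le2u/R$. It follows that $\|\nabla\alpha\|_1\le\ell^{C_b}$. We choose $A$ so large that $\ell^{C_b}R^{-1/4}\le\min(\nu/\eta,1/\eta)$. Then $\max_i|Z_i|\lesssim1/\eta$.

We now bound $\mathcal R$. The sum $\sum_i|Z'(x_i)|$ is at most $\nu/\eta+(1+|\alpha|)u/R$. The dependence of $Z$ on $\xi$, $\xi_0$ and $\alpha$ contributes to $\sum_i\nabla_iZ_i$ at most $\nu/\eta$, $(1+|\alpha|)/R^2$ and $\|\nabla\alpha\|_1/R$, respectively. So $|\mathcal R|\lesssim\nu/\eta$, and \eqref{eq:loop} yields
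\begin{equation}\label{eq:master}
|\E[\Psi\cP]|\le\frac C\eta\,\E\big[\nu|\Psi|+\|\nabla\Psi\|_1\big]+O(N^{-c}).
\end{equation}
Finally, $\beta R\lesssim u^2\lesssim\beta'R$ gives $\|\nabla\sigma\|_1\lesssim\nu/\eta$ and
\begin{equation}\label{eq:grad}
\|\nabla\varkappa\|_1\lesssim\beta',\qquad\|\nabla\cP\|_1\lesssim|\sigma|\nu/\eta+\beta' .
\end{equation}

\paragraph{Step 3: proof of (i).}
Take $\Psi=\bar\cP/\Lambda^2$, where $\Lambda^2=|\cP|^2+\varkappa^2+d^2$. We have $\nu^2\le|\sigma|^2\le3\Lambda$ and $\beta'\le\Lambda/\eta$. By \eqref{eq:grad}, $\|\nabla\Psi\|_1\lesssim1/(\eta\Lambda)$. Put $Y^2=\E[|\cP|^2/\Lambda^2]$. Then \eqref{eq:master} gives
\[
Y^2\lesssim\frac Y{\eta\sqrt d}+\frac1{\eta^2d},\qquad\text{so}\qquad Y^2\lesssim\frac1{\eta^2d}.
\]
By Markov's inequality, $|\cP|\le(|\varkappa|+d)/10$ with probability at least $1-C/(\eta^2d)$. This implies \eqref{eq:nu}, because $\sigma^2=-\varkappa+\ii\beta\eta+\cP$ and $2\nu^2=|\sigma^2|-\Re(\sigma^2)$.

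\paragraph{Step 4: proof of (ii).}
Take $\xi=\xi_0$ and $\eta=1$. Then $\beta=1$, $\varkappa=\varkappa_0$, and $\nu\ge1/2$ because $|x_1-\xi_0|\le1$. Suppose $\varkappa\le-K$, and let $\sigma_*$ be the principal square root of $-\varkappa+\ii$. Then $0<\Im\sigma_*\le1/(2\sqrt K)\le\nu/2$. In $\cP=(\sigma-\sigma_*)(\sigma+\sigma_*)$, both factors have imaginary part at least $\nu/2$, and one has modulus at least $\max(|\sigma|,|\sigma_*|)$. Hence
\[
|\cP|\ge\frac\nu2\max\big(|\sigma|,\sqrt K\big)\qquad\text{if }\varkappa\le-K .
\]
So $\Psi=\chi(-\varkappa/K-1)/\cP$ is slow. By \eqref{eq:grad}, $\nu|\Psi|+\|\nabla\Psi\|_1\lesssim1/\sqrt K$. Since $\Psi\cP\ge\mathbf 1_{\varkappa\le-2K}$, the claim follows from \eqref{eq:master}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gap}}

Let $j\le2N/3$. By Lemma \ref{lem:rep}, it suffices to prove that $g_j$ and $\Gamma_j$ are tight. Let $A$ be the exponent of Lemma \ref{lem:local} for $b=2$. Passing to subsequences, we may assume that one of three cases occurs: $j\ge\ell^{2A}$; $j$ is constant; or $j\to\infty$ and $j<\ell^{2A}$.

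\paragraph{Step 1: a criterion.}
Take $J=j$ and $\xi=(\bar x_j+\bar x_{j+1})/2$, with resolution $1$. Put $\nu(y)=\Im s(\xi+\ii y)$. Suppose there are constants $c_1,C_1>0$ such that, for every fixed $y\ge1$,
\begin{equation}\label{eq:crit}
\limsup_N\PP\big(\nu(y)\notin[c_1,C_1]\big)\le C/y^2 .
\end{equation}
Let $y'=4C_1y/c_1$. If no $x_i$ lies within $y'$ of $\xi$, then $\nu(y)/y\le2\nu(y')/y'$. This is impossible when both $\nu(y)$ and $\nu(y')$ belong to $[c_1,C_1]$. In that case, therefore, $g_j\le2y'+2$ and $\Gamma_j\le C_y\nu(y')\le C_yC_1$. So \eqref{eq:crit} implies the required tightness.

\paragraph{Step 2: the case $j\ge\ell^{2A}$.}
Keep $J=j$ and $\xi$ as above, so that $|\xi-\xi_0|\le\ell^2$ on $\Omega$. Here $\beta\le2R^{-2}$. Thus, on $\Omega$, $u\asymp1$ and $\varkappa\in[c_2,C_2]$ for some constants $c_2,C_2>0$. Lemma \ref{lem:local}(i), with $\eta=y$ and $d=c_2$, gives \eqref{eq:crit}.

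\paragraph{Step 3: tightness of $\varkappa_0$ at the edge.}
From now on $j<\ell^{2A}$. We take $J=1$, so that $\beta=1$ and $\beta'\le2$. We use Lemma \ref{lem:local} with $b=2A+2$ and the corresponding new value of $R$.

The lower tail of $\varkappa_0$ is controlled by Lemma \ref{lem:local}(ii). For the upper tail, fix $K\ge200$. Apply part (i), with $d=K$, at the points $\xi_0+100+\ii$ and $\xi_0+100\ii$. Call the two values of $\nu$ respectively $\nu_1$ and $\nu_2$. Outside an event of probability $O(1/K)$, the inequality $\varkappa_0\ge K$ implies
\[
\nu_1\ge\sqrt{\varkappa_0}/2,\qquad\nu_2\le3\sqrt{\varkappa_0}.
\]
On the other hand, on $\Omega$, each $y=x_i-\xi_0$ satisfies $y\le1$, or $y\ge200$ in the case of an outlier. For such $y$ we have $y^2+100^2\le13(y-100)^2$. Hence $\nu_1\le0.13\,\nu_2$, which contradicts the previous display. So $\PP(\varkappa_0\ge K)\lesssim1/K$, and $\varkappa_0$ is tight.

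\paragraph{Step 4: counting eigenvalues from the edge.}
Apply Lemma \ref{lem:local}(i) with $\xi=\xi_0$ and $d=2\eta$, for $1\le\eta\le\ell^b$. Outside an event of probability $C\eta^{-3}+\PP(|\varkappa_0|>\eta/4)$, it gives
\begin{equation}\label{eq:sqrt}
\sqrt\eta/3\le\Im s(\xi_0+\ii\eta)\le3\sqrt\eta .
\end{equation}
Let $\mathsf n(\eta)$ be the number of $i$ with $|x_i-\xi_0|\le\eta$, and let $M=36^2$. We have
\[
\mathsf n(\eta)\le2\eta\Im s(\xi_0+\ii\eta),\qquad
\frac{\Im s(\xi_0+\ii\eta)}\eta\le\frac{\mathsf n(M\eta)}{\eta^2}+\frac{2\Im s(\xi_0+\ii M\eta)}{M\eta}.
\]
If \eqref{eq:sqrt} holds at $\eta$ and at $M\eta$, it follows that
\begin{equation}\label{eq:n}
\mathsf n(\eta)\le6\eta^{3/2},\qquad\mathsf n(M\eta)\ge\eta^{3/2}/6 .
\end{equation}
By Step 3, the probability that this fails tends to $0$ as $\eta$ and $N$ tend to infinity.

\paragraph{Step 5: the case $j<\ell^{2A}$.}
Suppose first that $j$ is constant, and take $\eta$ to be a large constant. With probability close to one, \eqref{eq:n} gives $x_1-x_{j+1}\le M\eta+1$. Then \eqref{eq:sqrt} bounds $\Gamma_j$. So $g_j$ and $\Gamma_j$ are tight.

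Suppose now that $j\to\infty$. Apply \eqref{eq:n} with $\eta$ a small and then a large multiple of $j^{2/3}$. With probability $1-o(1)$, both $\xi_0-x_j$ and $\xi_0-x_{j+1}$ are $\asymp j^{2/3}$. Let $\xi=(\bar x_j+\bar x_{j+1})/2$, with resolution $j^{-1/3}$. Since $\varkappa_0$ is tight, there are constants $c_2,C_2>0$ such that, with probability $1-o(1)$,
\[
\varkappa=\varkappa_0+\xi_0-\xi\in[c_2j^{2/3},C_2j^{2/3}].
\]
Apply Lemma \ref{lem:local}(i) with $\eta=yj^{-1/3}$ and $d=c_2j^{2/3}$. We get $\Im s(\xi+\ii\eta)\asymp j^{1/3}$ with probability at least $1-C/y^2-o(1)$. Since $\Delta_j=j^{-1/3}\Delta_1$, this is exactly \eqref{eq:crit} after a change of units. \qed

\section{\ER graphs}\label{sec:ER}

Let $f=\sqrt{Np/(1-p)}$ and
\[
H=\frac A{\sqrt{Np(1-p)}}+\frac fNI=W+f\ee\ee^T .
\]
Then $W$ has zero diagonal and satisfies the assumptions of Section \ref{sec:prelim}. To prove Theorem \ref{thm:ER}, it only remains to check Lemma \ref{lem:good} for $H$ and $-H$.

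We use three results stated in \cite{HHW}. Their model allows diagonal variances $O(1/N)$, and in particular zero diagonal entries.
\begin{itemize}
\item The local law \eqref{eq:LL} holds for $H$, for all real parts \cite[Proposition 2.4]{HHW}; this is taken from \cite{EKYY}.
\item Every eigenvector of $H$ except the top one satisfies $|f\langle\ee,\vv_i\rangle|\prec N^{-1/2}$ \cite[Corollary 1.5]{HHW}.
\item For the centered matrices of that model and any fixed $\tau>0$, the resolvent entries differ from $\delta_{ab}m_{\rm sc}(z)$ by $\prec(N\Im z)^{-1/3}+q^{-1/3}$ when $|\Re z|\le3$ and $N^{-1+\tau}\le\Im z\le1$ \cite[Theorem 1.4(ii)]{HHW}.
\end{itemize}
The second result is Lemma \ref{lem:good}(c). Given the first, the earlier proof of (a), (b) and (d) applies once we know \eqref{eq:rig} for $W$ and for the labelled eigenvalues of $\pm H$. By interlacing, the $i$-th labelled eigenvalue of $\pm H$ lies between the $i$-th and the $(i+1)$-th eigenvalue of $\pm W$. So it suffices to prove \eqref{eq:rig} for $W$.

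Let $\widetilde W=W+\operatorname{diag}(d_1,\dots,d_N)$, where the $d_a$ are independent copies of $w_{12}$. Then \eqref{eq:rig} holds for $\widetilde W$, by the same references as before. Indeed, the fourth cumulant is $(1-6p+6p^2)/(Nq^2(1-p))$, which is $\gtrsim1/(Nq^2)$ for $p\le1/10$; for larger $p$ we have a Wigner matrix. Since $\Delta_i\ge1/N$, the next lemma completes the proof.

\begin{lem}
Uniformly in $i$, we have $|\lambda_i(\widetilde W)-\lambda_i(W)|\prec1/N$.
\end{lem}

\begin{proof}
Let $W_a$ be $W$ with the first $a$ diagonal entries added. With overwhelming probability, all these matrices have norm $2+o(1)$. We apply the third result above with $\tau$ arbitrarily small, and use the resolvent identity for a change of one entry. This shows that every matrix on the segment from $W_{a-1}$ to $W_a$ has sup-norm of unit eigenvectors $\prec N^{-1/2}$, and has $\prec1$ eigenvalues in each interval of length $1/N$.

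Up to factors $N^{o(1)}$, these are the only properties used in Steps 1 and 2 of Section \ref{sec:reg}, if we take $\Delta=1/N$ and $\psi=1$ there. Let $\bar\lambda_i=\bar x_i/N$ be the corresponding smoothed eigenvalue, with resolution $1$. Then $|\bar\lambda_i-\lambda_i|\le1/N$, and $|\partial_{aa}\bar\lambda_i|+|\partial_{aa}^2\bar\lambda_i|\prec1/N$ on all the segments. By Taylor's formula,
\[
\Big|\bar\lambda_i(\widetilde W)-\bar\lambda_i(W)-\sum_ad_a\,\partial_{aa}\bar\lambda_i(W_{a-1})\Big|\prec\frac1N\sum_ad_a^2 .
\]
The sum $\sum_ad_a^2$ has the law of $\sum_b\widetilde W_{1b}^2\le\|\widetilde W\|^2$, so it is $\prec1$. The sum on the left is a martingale. By Burkholder's inequality, it is $\prec1/N$.
\end{proof}

\end{document}
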